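# 5-dimensional geometries: the classification from a normal form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Geng's classification of the 5-dimensional Thurston geometries. A normal form, valid in every dimension, describes a maximal geometry by a semisimple base, a solvable fiber and a central twist. In dimension 5 these data can be listed by hand. The proof also shows that the list as printed needs two changes: $A_{5,9}^{-1,-1}$ has no finite-volume quotient, and one geometry, $\mathbb F^5_{-1}$, is missing.

## 1 Introduction

There are three geometries in dimension 2 and, by Thurston, eight in dimension 3 [Thu97, Thm. 3.8.4]. Filipkiewicz classified those of dimension 4 [Fil83], and Geng those of dimension 5 [Gen16a, Gen16b, Gen16c]. We use Geng's conventions.

**Definition 1.1 (Geometries).**

(i) A *geometry* is a simply connected manifold $M=G/K$ with a faithful transitive action of a connected Lie group $G$, where the stabilizer $K$ of a point $p$ is compact.

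(ii) It is a *model* if a lattice of $G$ acts freely on $M$.

(iii) It is *maximal* if $G$ is not properly contained in the group of another geometry on $M$.

Geng sorts geometries by the representation of $K$ on $T_pM$. This requires the closed connected subgroups of $\mathrm{SO}(5)$, results on isotropy irreducible spaces and solvable Lie algebras, conformal fiberings, and extension problems in Lie algebra cohomology. We sort by the Levi decomposition of $G$ instead, and apply maximality at the outset. That removes the extension problems and leaves a short enumeration.

Some notation is needed for the list. The group $\mathrm{Heis}_3$ is $\mathbb R^3$ with product $(x+x',\,y+y',\,z+z'+xy'-x'y)$. The one-parameter subgroups $t\mapsto e^{\pi it}\in S^3$ and $\gamma:\mathbb R\to\widetilde{\mathrm{SO}(2)}\subset\widetilde{\mathrm{SL}_2}$ are normalized to meet the center exactly at the integers. In $\mathbb R^4\rtimes_D\mathbb R$, the element $t$ acts by $e^{tD}$, and we may specify $D$ by the characteristic polynomials of its Jordan blocks. A diagonal matrix $D=\mathrm{diag}(d_1,\dots,d_4)$ is *admissible* if, for some $t\ne0$, the numbers $e^{td_i}$ are the moduli of the eigenvalues of a semisimple matrix in $\mathrm{SL}(4,\mathbb Z)$.

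**Theorem 1.2 (Classification of 5-dimensional geometries).** *A 5-dimensional geometry is a maximal model geometry if and only if it is one of the following.*

1. $\mathbb E^5$, $S^5$, $\mathbb H^5$.

2. $\mathrm{SL}(3,\mathbb R)/\mathrm{SO}(3)$ and $\mathrm{SU}(3)/\mathrm{SO}(3)$.

3. $T^1\mathbb H^3=\mathrm{PSL}(2,\mathbb C)/\mathrm{SO}(2)$, $\;T^1\mathbb E^{1,2}=\mathbb R^3\rtimes\mathrm{SO}(1,2)^0/\mathrm{SO}(2)$, and $\widetilde{\mathrm U(2,1)/\mathrm U(2)}$.

4. The associated bundles, with $s,t$ ranging over $\mathbb R$:
$$\begin{aligned}
\mathrm{Heis}_3\times_{\mathbb R}S^3&=(\mathrm{Heis}_3\rtimes\widetilde{\mathrm{SO}(2)})\times S^3/\{(0,0,s),\gamma(t),e^{\pi is}\},\\
\mathrm{Heis}_3\times_{\mathbb R}\widetilde{\mathrm{SL}_2}&=(\mathrm{Heis}_3\rtimes\widetilde{\mathrm{SO}(2)})\times\widetilde{\mathrm{SL}_2}/\{(0,0,s),\gamma(t),\gamma(s)\},\\
\widetilde{\mathrm{SL}_2}\times_\alpha S^3&=\widetilde{\mathrm{SL}_2}\times S^3\times\mathbb R/\{\gamma(s),e^{\pi it},\alpha s+t\},\quad 0<\alpha<\infty,\\
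\widetilde{\mathrm{SL}_2}\times_\alpha\widetilde{\mathrm{SL}_2}&=\widetilde{\mathrm{SL}_2}\times\widetilde{\mathrm{SL}_2}\times\mathbb R/\{\gamma(s),\gamma(t),\alpha s+t\},\quad 0<\alpha\le1,\\
L(a;1)\times_{S^1}L(b;1)&=S^3\times S^3\times\mathbb R/\{e^{\pi is},e^{\pi it},as+bt\},\quad 0<a\le b\text{ coprime integers}.
\end{aligned}$$

5. The line bundles over $\mathbb F^4=\mathbb R^2\rtimes\mathrm{SL}(2,\mathbb R)/\mathrm{SO}(2)$: the group $\mathbb R^2\rtimes\widetilde{\mathrm{SL}_2}$ with stabilizer $\mathrm{SO}(2)$, and
$$\mathbb F^5_a=\mathrm{Heis}_3\rtimes\widetilde{\mathrm{SL}_2}/\{(0,0,at),\gamma(t)\},\qquad a\in\{-1,0,1\}.$$

6. The nilpotent groups $A_{5,1},\dots,A_{5,6}$ of Table 5.2.

7. The following solvable groups:
   - $A_{5,7}^{a,b,-1-a-b}=\mathbb R^4\rtimes_D\mathbb R$, with $D$ admissible and the $d_i$ distinct and nonzero;
   - $A_{5,7}^{1,-1-a,-1+a}$, with $D=\mathrm{diag}(1,1,-1-a,-1+a)$ admissible, $a>0$ and $a\ne1,2$;
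   - $A_{5,7}^{1,-1,-1}$, with $D=\mathrm{diag}(1,1,-1,-1)$;
   - $A_{5,8}^{-1}$, with blocks $x^2,\,x-1,\,x+1$;
   - $A_{5,15}^{-1}$, with blocks $(x-1)^2,\,(x+1)^2$;
   - $A_{5,20}^0$, with nonzero brackets $[e_+,e_-]=z$, $[x,e_\pm]=\pm e_\pm$, $[x,w]=z$;
   - $A_{5,33}^{-1,-1}=\mathbb R^3\rtimes\{xyz=1\}^0$.

8. The products, with factors named as in [Wal86]:
   - $X\times\mathbb E$, for $X=S^4,\mathbb H^4,\mathbb{CP}^2,\mathbb{CH}^2,\mathbb F^4,\mathrm{Nil}^4,\mathrm{Sol}^4_0,\mathrm{Sol}^4_1$, or $\mathrm{Sol}^4_{m,n}$ with $m\ne n$;
   - $X\times Y$, for $X=\mathbb E^3,S^3,\mathbb H^3,\mathrm{Heis}_3,\mathrm{Sol}^3,\widetilde{\mathrm{SL}_2}$ and $Y=\mathbb E^2,S^2,\mathbb H^2$, except $\mathbb E^3\times\mathbb E^2$;
   - $S^2\times S^2\times\mathbb E$, $\;S^2\times\mathbb H^2\times\mathbb E$, $\;\mathbb H^2\times\mathbb H^2\times\mathbb E$.

*Groups are taken modulo the kernel of their action. In (6) and (7) the stabilizer is a maximal compact connected group of automorphisms. The entries are pairwise inequivalent, except that rescaling $D$ or permuting the $d_i$ gives the same geometry.*

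This is [Gen16a, Thm. 1.2] with $A_{5,9}^{-1,-1}$ removed from (7) and $a=-1$ added to (5). The statement as printed there is false in these two entries, so Theorem 1.2 is the form in which it can be proved. There are still 53 individual geometries and 6 families.

**Roadmap.** Section 2 explains the two changes, and Section 3 describes the method and the facts it uses. Section 4 proves the normal form. Sections 5 and 6 enumerate the candidates and construct lattices. Section 7 proves that they are maximal and distinct, and Section 8 discusses earlier work.

## 2 Salient examples

**A listed space that is not a model.** The group $A_{5,9}^{-1,-1}$ is $\mathbb R^4\rtimes_D\mathbb R$ with blocks $(x-1)^2,\,x+1,\,x+1$, and its stabilizer is $\mathrm{SO}(2)$. By Step 2 of Proposition 5.3, a lattice would give a matrix $e^{tD}k\in\mathrm{SL}(4,\mathbb Z)$ with $t\neq0$ and $k\in\mathrm{SO}(2)$. Galois conjugate eigenvalues of a rational matrix have Jordan blocks of the same sizes, and only $e^t$ has a block of size 2. So $e^t$ would be a rational unit, which is impossible.

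**A sign that cannot be removed.** Write $\mathfrak{heis}_3=\mathbb R^2\oplus\mathbb Rz$ with $[v,w]=\det(v,w)z$, and let $J\in\mathfrak{sl}_2\mathbb R$ be the rotation by $\pi/2$. Up to a fixed rescaling of $a$, the geometry $\mathbb F^5_a$ has $\mathfrak g=\mathfrak{sl}_2\mathbb R\ltimes\mathfrak{heis}_3$ and stabilizer algebra $\mathfrak k_a=\mathbb R(J+az)$.

**Proposition 2.1 (The sign of $a$ is an invariant).** *An automorphism of $\mathfrak g$ carries $\mathfrak k_a$ to $\mathfrak k_{a'}$ if and only if $a'$ is a positive multiple of $a$.*

*Proof.* Dilations of $\mathfrak{heis}_3$ give all positive multiples. Conversely, let $\theta$ be such an automorphism. The operator $\mathrm{ad}(J+az)=\mathrm{ad}\,J$ has eigenvalues $\pm i$ on $\mathbb R^2$, $\pm2i$ on the space $\mathfrak p$ of symmetric matrices in $\mathfrak{sl}_2\mathbb R$, and $0$ on $\langle J,z\rangle$. So $\theta(J+az)=\epsilon(J+a'z)$ with $\epsilon=\pm1$, and $\theta$ preserves $\mathbb R^2$, $\mathfrak p$, $[\mathfrak p,\mathfrak p]=\mathbb RJ$ and $\mathbb Rz$. Hence $\theta J=\epsilon J$.

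For a unit vector $v$ we have $z=[v,[J,v]]$, so $\theta z=\epsilon|\theta v|^2z$. Therefore $a'=|\theta v|^2a$. ∎

## 3 Overview of method

Since $M$ is simply connected, $K$ is connected and the pair $(\mathfrak g,\mathfrak k)$ determines the geometry. The algebra $\mathfrak k$ contains no nonzero ideal of $\mathfrak g$. If $G$ is maximal, it is the identity component of the isometry group of every $G$-invariant metric.

Call a real linear operator *split* if its eigenvalues are real, and *elliptic* if it is diagonalizable over $\mathbb C$ with imaginary eigenvalues. Apply the same words to $x\in\mathfrak g$ through $\mathrm{ad}\,x$. A solvable Lie algebra is *split* if all its elements are.

The proof rests on two observations.

- In a maximal geometry, every elliptic derivation that kills $\mathfrak k$ comes from $\mathfrak k$. This gives the normal form.
- If one model geometry $G$ lies in another $G'$, then every split element of $\mathfrak g'$ normalizes $\mathfrak g$. This proves that the entries of the list are maximal.

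Besides elementary Lie theory, we use the following facts.

**(F1)** A compact group of automorphisms of a Lie algebra preserves a Levi subalgebra [Mos56, §5]. Every semisimple subalgebra is carried into a given Levi subalgebra by an inner automorphism [Var84, §3.14].

**(F2)** In a Lie group, every compact connected subgroup lies in a maximal one, and the maximal ones are conjugate [Hoc65, Ch. XV].

**(F3)** Let $\mathfrak s$ be semisimple. The Lie algebra of a compact group of automorphisms of $\mathfrak s$ lies in $\mathfrak u$ for some Cartan decomposition $\mathfrak s=\mathfrak u\oplus\mathfrak p$. In any finite-dimensional representation of $\mathfrak s$, the subalgebra $\mathfrak u$ generates a compact group and $\mathfrak p$ acts by split operators [Hel78].

**(F4)** An effective Riemannian symmetric pair $(\mathfrak s,\mathfrak h)$ with $\mathfrak s$ semisimple consists of the full isometry and isotropy algebras of a product of irreducible non-Euclidean symmetric spaces. In dimension at most 5, the simply connected irreducible ones are $S^n$ and $\mathbb H^n$ for $2\le n\le5$, $\mathbb{CP}^2$, $\mathbb{CH}^2$, $\mathrm{SU}(3)/\mathrm{SO}(3)$ and $\mathrm{SL}(3,\mathbb R)/\mathrm{SO}(3)$ [Hel78, Chs. V, X].

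**(F5)** A Lie group with a lattice is unimodular. A connected adjoint semisimple group has a torsion-free lattice [Rag72, Chs. I, VI, XIV].

**(F6)** A simply connected nilpotent group has a lattice if its Lie algebra has rational structure constants. The logarithms of the elements of a lattice span an additive lattice in the Lie algebra, and this defines a rational form [Rag72, Ch. II].

**(F7)** Let $\Gamma$ be a discrete subgroup of a Lie group $G$, and $R$ a closed connected solvable normal subgroup. The closure of the image of $\Gamma$ in $G/R$ has solvable identity component [Rag72, Thm. 8.24]. A lattice in a connected solvable group meets the nilradical in a lattice [Rag72, Ch. III].

## 4 The normal form of a maximal geometry

In this section the dimension is arbitrary and no lattice is assumed. Consider the following data.

**(D1)** A semisimple algebra $\mathfrak s=\mathfrak u\oplus\mathfrak p$ with a subalgebra $\mathfrak h\subset\mathfrak u$, where $\mathfrak h$ contains its own centralizer in $\mathfrak u$ and contains no nonzero ideal of $\mathfrak s$.

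**(D2)** A split solvable algebra $\mathfrak f$ and a homomorphism $\rho:\mathfrak s\to\mathrm{Der}\,\mathfrak f$.

**(D3)** A Lie algebra homomorphism $\phi$ from $\mathfrak h$ to the center of $\mathfrak s\ltimes\mathfrak f$.

Let $C$ be a maximal compact connected group of automorphisms of $\mathfrak f$ that commute with $\rho(\mathfrak s)$ and fix $\phi(\mathfrak h)$ pointwise. By (F2), the data determine $C$ up to conjugacy. Write $F$ for the simply connected group of $\mathfrak f$.

**Proposition 4.1 (Normal form).** *Every maximal geometry arises from such data, by*
$$\mathfrak g=(\mathfrak s\oplus\mathfrak c)\ltimes\mathfrak f,\qquad \mathfrak k=\{x+\phi(x):x\in\mathfrak h\}\oplus\mathfrak c .$$
*In particular $\dim M=\dim\mathfrak s/\mathfrak h+\dim\mathfrak f$.*

**Lemma 4.2 (Automorphisms give isometries).** *Let $G_0\subset G$ be a connected Lie subgroup that is transitive on $M$, with stabilizer algebra $\mathfrak k_0$. Let $L$ be a compact connected group of automorphisms of $\mathfrak g_0$ fixing $\mathfrak k_0$ pointwise. Then $L$ acts on $M$, fixing $p$ and inducing the given automorphisms, and some Riemannian metric is invariant under both $G_0$ and $L$.*

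*Proof.* Write $M=\tilde G_0/\tilde K_0$, with $\tilde G_0$ simply connected and $\tilde K_0$ connected. The group $L$ acts on $\tilde G_0$ fixing $\tilde K_0$ pointwise, so it acts on $M$. Its action on $T_pM$ commutes with that of $\tilde K_0$. Average a $\tilde K_0$-invariant inner product over $L$, and extend it to $M$ by $G_0$. ∎

*Proof of Proposition 4.1.*

**Step 1: An elliptic derivation $\epsilon$ that kills $\mathfrak k$ lies in $\mathrm{ad}\,\mathfrak k$.** Apply Lemma 4.2 with $G_0=G$ to the closure of $e^{\mathbb R\epsilon}$, which is a torus. By maximality this torus lies in $G$, hence in $K$.

**Step 2: Split the radical.** Let $\mathfrak r$ be the radical, $\mathfrak f$ the set of elements of $\mathfrak r$ that are split in $\mathfrak g$, and $\mathfrak t=\mathfrak k\cap\mathfrak r$. By Lie's theorem $\mathfrak f$ is a subspace. It contains $[\mathfrak g,\mathfrak r]$, whose elements are nilpotent, so it is an ideal. An element that is both split and elliptic is central. Hence $\mathfrak k\cap\mathfrak f=0$.

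We claim that $\mathfrak r=\mathfrak t\oplus\mathfrak f$. Since $K$ is compact and connected, $\mathfrak r=\mathfrak r^K+[\mathfrak k,\mathfrak r]$, so it suffices to treat $x\in\mathfrak r^K$. Let $\epsilon$ act as $i\,\mathrm{Im}\,\lambda$ on the generalized $\lambda$-eigenspace of $\mathrm{ad}\,x$. These eigenspaces grade $\mathfrak g_{\mathbb C}$, so $\epsilon$ is a real elliptic derivation. It kills $\mathfrak k$, so $\epsilon=\mathrm{ad}\,y$ with $y\in\mathfrak k$. Its image lies in $[x,\mathfrak g]\subset\mathfrak r$, so $y\in\mathfrak r$. Finally, $x-y$ is split, which proves the claim.

**Step 3: Locate $\mathfrak k$.** Choose a $K$-invariant Levi subalgebra $\mathfrak l$ by (F1). Then $[\mathfrak t,\mathfrak l]\subset\mathfrak l\cap\mathfrak r=0$, so $\mathfrak g=(\mathfrak l\oplus\mathfrak t)\ltimes\mathfrak f$. As $\mathfrak k\cap\mathfrak f=0$, we have
$$\mathfrak k=\{x+\phi(x):x\in\mathfrak h_1\}\oplus\mathfrak t$$
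for a subalgebra $\mathfrak h_1\subset\mathfrak l$ and a linear map $\phi:\mathfrak h_1\to\mathfrak f$.

Both $x$ and $x+\phi(x)$ normalize $\mathfrak l$, so $[\phi(x),\mathfrak l]\subset\mathfrak l\cap\mathfrak f=0$. Thus $\mathrm{ad}_{\mathfrak l}\,\mathfrak h_1$ is the Lie algebra of the compact group $\mathrm{Ad}\,K|_{\mathfrak l}$. By (F3), $\mathfrak h_1$ lies in the compact part of a Cartan decomposition, and each $x\in\mathfrak h_1$ is elliptic in $\mathfrak g$.

Now $\phi(x)$ is the difference of the commuting elliptic elements $x+\phi(x)$ and $x$. It is therefore elliptic as well as split, hence central. Since $\mathfrak k$ is a subalgebra, $\phi$ vanishes on $[\mathfrak h_1,\mathfrak h_1]$.

Write $\mathfrak l=\mathfrak s\oplus\mathfrak l_0$, where $\mathfrak l_0$ is the sum of the simple ideals contained in $\mathfrak h_1$. Put $\mathfrak h=\mathfrak h_1\cap\mathfrak s$ and $\mathfrak c=\mathfrak l_0\oplus\mathfrak t$. This gives the displayed form of $(\mathfrak g,\mathfrak k)$. The algebra $\mathfrak c$ acts faithfully on $\mathfrak f$, because the kernel is an ideal of $\mathfrak g$ inside $\mathfrak k$.

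**Step 4: $\mathfrak h$ contains its centralizer in $\mathfrak u$.** If $x\in\mathfrak u$ centralizes $\mathfrak h$, then $\mathrm{ad}\,x$ is elliptic and kills $\mathfrak k$. By Step 1, $x$ differs from an element of $\mathfrak k$ by a central element. Taking components in $\mathfrak s$ gives $x\in\mathfrak h$.

**Step 5: $\mathfrak c$ is maximal.** Choose $C$ as in the definition, containing the automorphisms generated by $\mathfrak c$. Apply Lemma 4.2 to $\mathfrak g_0=\mathfrak s\ltimes\mathfrak f$, with $C$ acting trivially on $\mathfrak s$. The resulting metric is invariant under $G_0$ and $\exp\mathfrak c$, hence under $G$. By maximality $C\subset K$. An element of $\mathfrak k$ that commutes with $\mathfrak s$ lies in $\mathfrak c$, so $\mathfrak c$ is the Lie algebra of $C$. ∎

We record one more consequence of Lie's theorem.

**Lemma 4.3.** *Let $c$ be an elliptic derivation of a split solvable algebra $\mathfrak f$, and let $f\in\mathfrak f$. If $c+\mathrm{ad}\,f$ is split, then $c=0$.*

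*Proof.* Triangularize the solvable algebra $\mathbb Rc+\mathrm{ad}\,\mathfrak f$ over $\mathbb C$. The diagonal entries of $c$ are imaginary and those of $\mathrm{ad}\,f$ are real. So the eigenvalues of $c$ vanish. ∎

From now on $\dim M=5$. In a model geometry $\mathfrak g$ is unimodular, and hence so is its ideal $\mathfrak f$.

## 5 The case of a trivial base

Suppose $\mathfrak s=0$. Then $M=F$ and $G=F\rtimes C$, and we must decide which $F$ give models. We use repeatedly that a compact connected group preserving a full flag acts trivially.

**Proposition 5.1 (Nilpotent groups).** *The 5-dimensional nilpotent Lie algebras and their groups $C$ are those of Table 5.2. All give model geometries.*

**Table 5.2.** Nilpotent geometries. Where two are named, they correspond to $\epsilon=0$ and $\epsilon=1$.

| Geometry | Nonzero brackets | $C$ |
|---|---|---|
| $\mathbb E^5$ | none | $\mathrm{SO}(5)$ |
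| $\mathrm{Heis}_3\times\mathbb E^2$ | $[e_1,e_2]=e_3$ | $\mathrm{SO}(2)^2$ |
| $A_{5,4}=\mathrm{Heis}_5$ | $[e_1,e_2]=[e_3,e_4]=e_5$ | $\mathrm U(2)$ |
| $A_{5,1}$ | $[e_1,e_2]=e_4,\ [e_1,e_3]=e_5$ | $\mathrm{SO}(2)$ |
| $\mathrm{Nil}^4\times\mathbb E$, $A_{5,5}$ | $[e_1,e_2]=e_4,\ [e_1,e_4]=e_5,\ [e_2,e_3]=\epsilon e_5$ | $1$ |
| $A_{5,3}$ | $[e_1,e_2]=e_3,\ [e_1,e_3]=e_4,\ [e_2,e_3]=e_5$ | $\mathrm{SO}(2)$ |
| $A_{5,2}$, $A_{5,6}$ | $[e_1,e_2]=e_3,\ [e_1,e_3]=e_4,\ [e_1,e_4]=e_5,\ [e_2,e_3]=\epsilon e_5$ | $1$ |

*Proof.* The list is classical [Dix58], but quick to derive. Let $\mathfrak n=\mathfrak n^1\supset\mathfrak n^2\supset\cdots$ be the lower central series, and let $d=\dim\mathfrak n^2\le3$.

**Case $d\le1$.** The bracket is an alternating form with values in a central line. This gives the first three rows.

**Case $d=2$.** If $\mathfrak n^3=0$, the bracket $\Lambda^2(\mathfrak n/\mathfrak n^2)\to\mathfrak n^2$ has kernel spanned by some $e_2\wedge e_3$. This gives $A_{5,1}$.

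Otherwise $\mathfrak n^3=\mathbb Re_5$. Choose generators with $e_3$ central modulo $\mathfrak n^3$, and put $e_4=[e_1,e_2]$. The Jacobi identity gives $[e_3,e_4]=0$, so we may arrange $[e_1,e_4]=e_5$ and $[e_2,e_4]=0$. Adding a multiple of $e_4$ to $e_3$ gives $[e_1,e_3]=0$. Rescaling $e_3$ gives the fifth row.

**Case $d=3$.** There are two generators $e_1,e_2$; put $e_3=[e_1,e_2]$. If $\mathfrak n^4=0$ we get $A_{5,3}$. Otherwise choose $e_2$ with $[e_2,e_3]\in\mathfrak n^4$, and put $e_4=[e_1,e_3]$. The Jacobi identity gives $[e_2,e_4]=0$, so $e_5=[e_1,e_4]$ spans $\mathfrak n^4$. Rescaling $e_2$ gives the last row.

The rows differ in their lower central series or centers. In the fifth and last rows, $\epsilon=0$ exactly when the centralizer of $\langle e_4,e_5\rangle$, a term of that series, is abelian.

The group $C$ acts faithfully on $\mathfrak n/\mathfrak n^2$. In the first three rows it preserves the alternating form. For $A_{5,1}$ it preserves the plane $\langle e_2,e_3\rangle$, and for $A_{5,3}$ the quotient is a plane. In these cases the stated groups visibly act by automorphisms. In the other two rows, the centralizer just mentioned gives a full flag in $\mathfrak n/\mathfrak n^2$, together with the second center in the fifth row.

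Lattices exist by (F6). ∎

The same reasoning gives $\mathbb R^3$ and $\mathfrak{heis}_3$ in dimension 3. In dimension 4 it gives $\mathbb R^4$, $\mathfrak{heis}_3\oplus\mathbb R$ and $\mathfrak{nil}^4$, the last with $[e_1,e_2]=e_3$ and $[e_1,e_3]=e_4$.

**Proposition 5.3 (Non-nilpotent groups).** *Let $\mathfrak f$ be split solvable, unimodular and not nilpotent.*

(i) *If $\dim\mathfrak f\le3$, then $\mathfrak f=\mathfrak{sol}^3$.*

(ii) *If $\dim\mathfrak f=5$, then $F\rtimes C/C$ is a model if and only if it is in Theorem 1.2(7) or is one of $\mathrm{Sol}^3\times\mathbb E^2$, $\mathrm{Sol}^4_0\times\mathbb E$, $\mathrm{Sol}^4_1\times\mathbb E$, $\mathrm{Sol}^4_{m,n}\times\mathbb E$.*

*Proof.*

**Step 1: The nilradical.** Let the nilradical $\mathfrak n$ have codimension $r\geq1$. The weights of $\mathfrak f$ on $\mathfrak n$ are real linear forms with common kernel $\mathfrak n$ and sum zero. Hence $r\le\dim\mathfrak n-1$. In dimension at most 3 this forces $\mathfrak n=\mathbb R^2$ with opposite weights, proving (i).

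In dimension 5 we get $r\le2$. Suppose $r=2$. The three weights are pairwise independent and none is the sum of the other two, so $\mathfrak n=\mathbb R^3$. A generic $x\in\mathfrak f$ acts invertibly on $\mathfrak n$, and the generalized kernel of $\mathrm{ad}\,x$ is an abelian complement. So $F=A_{5,33}^{-1,-1}$, and $C$ is trivial because it fixes each weight.

For a lattice, take the ring of integers of a totally real cubic field, extended by its totally positive units. These units have rank 2 by Dirichlet's theorem.

From now on $r=1$. Choose $x\notin\mathfrak n$ fixed by $C$, and put $D=\mathrm{ad}\,x|_{\mathfrak n}$. Then $C$ acts faithfully on $\mathfrak n$ and commutes with $D$, and $D$ is not nilpotent.

**Step 2: What a lattice provides.** Let $\Gamma\subset F\rtimes C$ be a lattice. By (F7), the closure of its image in $C$ has a torus $T$ as identity component. After passing to a subgroup of finite index, $\Gamma$ is a lattice in $F\rtimes T$. By Lemma 4.3, the nilradical of this group is the nilradical $N$ of $F$. So $\Gamma\cap N$ is a lattice in $N$ by (F7).

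Having finite covolume, $\Gamma$ contains an element $n\exp(tx)k$ with $n\in N$, $k\in T$ and $t\ne0$. By (F6),
$$P=\mathrm{Ad}(n)\,e^{tD}k$$
preserves an additive lattice in $\mathfrak n$. If a rational subspace $W$ is invariant under all three factors, then $1=|\det P|_W|=e^{t\operatorname{tr}D|_W}$. Thus
$$\operatorname{tr}D|_W=0.\tag{5.4}$$
This applies to the terms of the lower central series and their centralizers.

For the converse constructions, fix $Q\in\mathrm{SL}(2,\mathbb Z)$ with eigenvalues $e^{\pm\tau}$, $\tau>0$. If $e^{\tau D}$ preserves a lattice $\Lambda\subset N$, then $\Lambda\rtimes\tau\mathbb Z$ is a lattice in $F$.

**Step 3: Nonabelian nilradical.** If $\mathfrak n=\mathfrak{nil}^4$, apply (5.4) to the full flag formed by $\mathfrak n^3$, $\mathfrak n^2$, the centralizer of $\mathfrak n^2$, and $\mathfrak n$. It makes $D$ nilpotent, a contradiction.

If $\mathfrak n=\mathfrak{heis}_3\oplus\mathbb R$, apply (5.4) to $\mathfrak n^2$, the center, and $\mathfrak n$. After scaling, $D$ has eigenvectors $e_\pm$ with eigenvalues $\pm1$ and is nilpotent on the center. So the center has a basis $z=[e_+,e_-]$, $w$ with $Dz=0$ and $Dw=\epsilon z$, where $\epsilon\in\{0,1\}$.

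These are $\mathrm{Sol}^4_1\times\mathbb E$ and $A_{5,20}^0$, and $C$ is trivial for both. Choose coordinates in which $e^{\tau D}$ acts on $\mathrm{Heis}_3$ by $Q$ and $\exp z=(0,0,1)$. Then it preserves $\mathrm{Heis}_3(\mathbb Z)\times\mathbb Z\,w/\tau$.

**Step 4: Abelian nilradical, $D$ not diagonalizable.** Now $P=e^{tD}k$. If $D_0$ is the nilpotent part of $D$, then $e^{tD_0}$ is the unipotent part of the rational matrix $P$. So $tD_0$ is rational, and (5.4) applies to each space $\ker D_0\cap\operatorname{im}D_0^{\,j}$. It follows that, for each size, *the eigenvalues of the Jordan blocks of that size sum to zero*.

Block sizes $(4)$ and $(3,1)$ would make $D$ nilpotent. Sizes $(2,2)$ give $A_{5,15}^{-1}$, and sizes $(2,1,1)$ give $A_{5,8}^{-1}$. For both, $C$ is trivial, and $e^{\tau D}$ is conjugate to an integer matrix, respectively
$$\begin{pmatrix}Q&I\\0&Q\end{pmatrix}\qquad\text{and}\qquad Q\oplus\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$

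**Step 5: Abelian nilradical, $D$ diagonal.** Here $C$ is the product of the special orthogonal groups of the eigenspaces of $D$. The matrix $P$ shows that $D$ is admissible.

Conversely, let $P\in\mathrm{SL}(4,\mathbb Z)$ witness admissibility. Then $P^2$ is conjugate to $e^{2tD}k$ for some $k\in C$. So $\mathbb Z^4\rtimes\langle P^2\rangle$ is a torsion-free lattice in $F\rtimes C$, and it acts freely.

It remains to name the cases. If the $d_i$ are distinct and nonzero, we have the first family in (7). If they are distinct and one is zero, then $P^2$ has the eigenvalue 1. Its other eigenvalues are distinct positive roots of some $x^3-mx^2+nx-1$ with $m\ne n$. Such cubics define the groups $\mathrm{Sol}^4_{m,n}$, so this case gives exactly the $\mathrm{Sol}^4_{m,n}\times\mathbb E$. If zero is repeated, we get $\mathrm{Sol}^3\times\mathbb E^2$, realized by $Q\oplus I$.

Otherwise, scale so that $D=\mathrm{diag}(1,1,-1-a,-1+a)$ with $a\ge0$.

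- For $a=0$ we get $A_{5,7}^{1,-1,-1}$, realized by $Q\oplus Q$.
- For $a=1$ we get $\mathrm{Sol}^4_0\times\mathbb E$, realized by the companion matrix of $x^3-x-1$ together with the eigenvalue 1.
- The value $a=2$ is impossible. Here $k\in\mathrm{SO}(3)$ fixes a vector in the 3-dimensional eigenspace, so $\lambda=e^t$ is an eigenvalue of $P$. As $\lambda$ is a unit, it has a Galois conjugate of different modulus, which must be the eigenvalue $\lambda^{-3}$. The same field embedding sends $\lambda^{-3}$ to $\lambda^9$, which is not an eigenvalue.
- The other values give the second family in (7). Here $P$ has two nonreal eigenvalues, as in Geng's description. Otherwise $e^{2t}$ would be the only repeated eigenvalue of $P^2$, hence a rational unit. ∎

## 6 The case of a nontrivial base

Suppose $\mathfrak s\ne0$. The *base* $B$ is the simply connected homogeneous space of $(\mathfrak s,\mathfrak h)$. Write $\mathfrak s=\mathfrak s_c\oplus\mathfrak s_n$ for the decomposition into compact and noncompact factors.

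### 6.1 The list of candidates

**Proposition 6.1 (Bases).** *A pair satisfying (D1) with $\dim\mathfrak s/\mathfrak h\le5$ is symmetric or is the pair $(\mathfrak{sl}_2\mathbb C,\mathfrak{so}_2)$ of $T^1\mathbb H^3$.*

*Proof.* Let $\mathfrak m$ be the Killing-orthogonal complement of $\mathfrak h$ in $\mathfrak u$. By (D1), $\mathfrak h$ fixes no nonzero vector of $\mathfrak m$. In particular $\dim\mathfrak m\ne1$.

**Case 1: $\mathfrak s$ is compact.** Then $\mathfrak h$ acts faithfully on $\mathfrak m$ and preserves the 3-form $\omega(x,y,z)=\langle[x,y],z\rangle$ on $\mathfrak m$. If $\omega=0$, the pair is symmetric.

Otherwise $\dim\mathfrak m\ge3$. The dimension is not 4, since the Hodge dual $*\omega$ would be a fixed vector. If it is 5, the kernel of the 2-form $*\omega$ is invariant and is not a line, so it has dimension 3. Thus $\mathfrak m$ is $\mathbb R^3$ or $\mathbb R^3\oplus\mathbb R^2$. As there are no fixed vectors, $\mathfrak h$ is $\mathfrak{so}_3$ or $\mathfrak{so}_3\oplus\mathfrak{so}_2$ respectively.

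So $\mathfrak s$ has dimension 6 or 9 and is a sum of two or three copies of $\mathfrak{so}_3$. The subalgebra $\mathfrak{so}_3\subset\mathfrak h$ is not an ideal, so it projects onto at least two factors. Any $\mathfrak{so}_2$ commuting with it lies in a remaining factor. Hence $B$ is $S^3$ or $S^3\times S^2$, and the pair is again symmetric.

**Case 2: $\mathfrak s$ is not compact.** If $\mathfrak m=0$, the pair is symmetric. Otherwise $\dim\mathfrak p\le3$, so $\mathfrak s_n$ is $\mathfrak{sl}_2\mathbb R$ or $\mathfrak{sl}_2\mathbb C$.

For $\mathfrak{sl}_2\mathbb R$, its subalgebra $\mathfrak{so}_2$ is central in $\mathfrak u$ and so lies in $\mathfrak h$. Then $B$ is the product of $\mathbb H^2$ with a base from Case 1.

For $\mathfrak{sl}_2\mathbb C$, the algebra $\mathfrak u=\mathfrak{su}_2\oplus\mathfrak s_c$ is semisimple and $\dim\mathfrak m=2$. Modulo the largest ideal of $\mathfrak u$ in $\mathfrak h$, the pair $(\mathfrak u,\mathfrak h)$ is therefore $(\mathfrak{so}_3,\mathfrak{so}_2)$. That ideal contains no factor of $\mathfrak s_c$, so it is $0$ or $\mathfrak{su}_2$. These give $T^1\mathbb H^3$ and $\mathbb H^3\times S^2$. ∎

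**Proposition 6.2 (Candidates).** *A maximal model geometry with $\mathfrak s\ne0$ is an entry of Theorem 1.2.*

*Proof.* We go through the bases given by Proposition 6.1 and (F4). Since $\dim\mathfrak f\le3$, Section 5 shows that $\mathfrak f$ is abelian, $\mathfrak{heis}_3$ or $\mathfrak{sol}^3$. Recall that $\phi$ vanishes on $[\mathfrak h,\mathfrak h]$.

**Case $\dim B=5$.** Then $M=B$. We get $S^5$, $\mathbb H^5$, the two spaces in (2), $T^1\mathbb H^3$, and the four products of $S^3$ or $\mathbb H^3$ with $S^2$ or $\mathbb H^2$.

**Case $\dim B=4$.** Then $\mathfrak g=\mathfrak s\oplus\mathbb R$. If $\phi=0$, we get the seven products $B\times\mathbb E$. If $\phi\ne0$, then $B$ is $\mathbb{CP}^2$, $\mathbb{CH}^2$ or a product of two surfaces.

For the first two bases, $\phi$ is unique up to scale. We get $\mathrm U(3)/\mathrm U(2)$, which is $S^5$ with a non-maximal group, and $\widetilde{\mathrm U(2,1)/\mathrm U(2)}$.

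For a product, let $J_1,J_2\in\mathfrak h$ generate the rotations of the two factors at unit speed. Automorphisms of $(\mathfrak s,\mathfrak h)$ and of $\mathfrak f$ act on $(\phi(J_1),\phi(J_2))$ exactly by a common scaling, independent signs, and an exchange of isomorphic factors.

If one value is zero, $M$ is the product of a surface with $\widetilde{\mathrm{SL}_2}$ or with $\mathrm U(2)/\mathrm U(1)$. The latter is $S^3$ with a non-maximal group.

If neither value is zero, we get the three families in (4), with the stated ranges. Over $S^2\times S^2$ the slope must be rational, because the stabilizer meets $S^3\times S^3$ in the one-parameter subgroup $as+bt=0$, and this must be closed.

**Case $\dim B=3$.** Then $\mathfrak s$ is $\mathfrak{so}_4$ or $\mathfrak{sl}_2\mathbb C$, $\mathfrak h=\mathfrak{so}_3$ and $\mathfrak f=\mathbb R^2$. These force $\rho=0$ and $\phi=0$. We get $S^3\times\mathbb E^2$ and $\mathbb H^3\times\mathbb E^2$.

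**Case $\dim B=2$.** Then $\mathfrak s$ is $\mathfrak{so}_3$ or $\mathfrak{sl}_2\mathbb R$, and $\mathfrak h=\mathbb RJ$. By complete reducibility, the nontrivial actions $\rho$ are as follows.

- On $\mathbb R^3$ there are the adjoint representation and, for $\mathfrak{sl}_2\mathbb R$, the sum $\mathbb R^2\oplus\mathbb R$.
- On $\mathfrak{heis}_3$, the algebra $\mathfrak s$ kills the center and preserves a complement. So the action is the standard one of $\mathfrak{sl}_2\mathbb R$.
- On $\mathfrak{sol}^3$ there is none. Indeed $\mathfrak s$ kills a vector outside the nilradical, and so preserves both of its eigenlines in the nilradical.

The vector $\phi(J)$ is central in $\mathfrak s\ltimes\mathfrak f$. Its nonzero values are all equivalent under automorphisms of $\mathfrak f$ commuting with $\rho$, except for the sign in Proposition 2.1. The results are in Table 6.3.

**Table 6.3.** Geometries over surfaces. Bracketed entries are not maximal.

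| $\mathfrak f$ | $\rho$ | $\phi(J)$ | $\mathfrak c$ | $B=S^2$ | $B=\mathbb H^2$ |
|---|---|---|---|---|---|
| $\mathbb R^3$ | $0$ | $0$ | $\mathfrak{so}_3$ | $\mathbb E^3\times S^2$ | $\mathbb E^3\times\mathbb H^2$ |
| $\mathbb R^3$ | $0$ | $\ne0$ | $\mathfrak{so}_2$ | $[\mathrm U(2)/\mathrm U(1)\times\mathbb E^2]$ | $\widetilde{\mathrm{SL}_2}\times\mathbb E^2$ |
| $\mathfrak{heis}_3$ | $0$ | $0$ | $\mathfrak{so}_2$ | $\mathrm{Heis}_3\times S^2$ | $\mathrm{Heis}_3\times\mathbb H^2$ |
| $\mathfrak{heis}_3$ | $0$ | $\ne0$ | $\mathfrak{so}_2$ | $\mathrm{Heis}_3\times_{\mathbb R}S^3$ | $\mathrm{Heis}_3\times_{\mathbb R}\widetilde{\mathrm{SL}_2}$ |
| $\mathfrak{sol}^3$ | $0$ | $0$ | $0$ | $\mathrm{Sol}^3\times S^2$ | $\mathrm{Sol}^3\times\mathbb H^2$ |
| $\mathbb R^3$ | adjoint | $0$ | $0$ | $[T^1\mathbb E^3]$ | $T^1\mathbb E^{1,2}$ |
| $\mathbb R^3$ | $\mathbb R^2\oplus\mathbb R$ | $0$ | $0$ | none | $\mathbb F^4\times\mathbb E$ |
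| $\mathbb R^3$ | $\mathbb R^2\oplus\mathbb R$ | $\ne0$ | $0$ | none | $\mathbb R^2\rtimes\widetilde{\mathrm{SL}_2}$ |
| $\mathfrak{heis}_3$ | standard | $0,\pm z$ | $0$ | none | $\mathbb F^5_0,\ \mathbb F^5_{\pm1}$ |

The two bracketed groups lie properly in those of $S^3\times\mathbb E^2$ and $\mathbb E^3\times S^2$. ∎

Every entry of Theorem 1.2 has now appeared, here or in Section 5.

### 6.2 The candidates are model geometries

Say that an entry has *Hopf type* if $\phi$ is nonzero on $\mathfrak h\cap\mathfrak s_c$. These are $\mathrm{Heis}_3\times_{\mathbb R}S^3$, $\widetilde{\mathrm{SL}_2}\times_\alpha S^3$ and $L(a;1)\times_{S^1}L(b;1)$.

Write $M=(\tilde S\ltimes F)/H_\phi$, where $\tilde S$ is simply connected and $H_\phi$ is the connected subgroup with Lie algebra $\{x+\phi(x)\}$. Let $H\subset\tilde S$ be the connected subgroup with Lie algebra $\mathfrak h$.

Outside Hopf type, $\phi$ integrates to $H$, since it involves only simply connected factors of $H$. So $H_\phi$ is a closed graph, and *$M\to B$ is a principal $F$-bundle*.

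In Hopf type, the formulas in (4) show that $H_\phi$ is closed. They exhibit the first two as $S^3$-bundles over $\mathbb E^2$ and $\mathbb H^2$, and the third as the quotient of $S^3\times S^3$ by a circle.

In all cases the stabilizer has compact adjoint image by (F3). So dividing by the kernel of the action gives a geometry.

**Proposition 6.4 (Lattices).** *Every entry with $\mathfrak s\ne0$ is a model.*

*Proof.* We find a subgroup acting freely and properly discontinuously with a quotient of finite volume. For compact $M$, take the trivial group.

The group $F$ has a lattice $\Lambda$, namely $\mathbb Z^j$, $\mathrm{Heis}_3(\mathbb Z)$ or $\mathbb Z^2\rtimes_Q\mathbb Z$. If $\rho=0$ and $\phi=0$, then $M=B\times F$. Take the product of $\Lambda$ with a lattice from (F5) for the noncompact factors.

On $\widetilde{\mathrm U(2,1)/\mathrm U(2)}$, the group $\tilde S$ acts transitively with stabilizer $\mathrm{SU}(2)$, and its center is $\mathbb Z$. Take the preimage of a torsion-free lattice of $\mathrm{PU}(2,1)$.

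In the remaining entries every noncompact factor of $\mathfrak s$ is $\mathfrak{sl}_2\mathbb R$. Choose a free subgroup of finite index in $\mathrm{SL}(2,\mathbb Z)$. Being free, it lifts to $\widetilde{\mathrm{SL}_2}$. Let $\Delta\subset\tilde S$ be the product of one lift in each noncompact factor.

Each $\rho$ in the list is defined over $\mathbb Z$, so we may take $\Lambda$ to be $\Delta$-invariant. Outside Hopf type, $\Lambda\rtimes\Delta$ then acts freely. The quotient fibers over the finite-volume manifold $\Delta\backslash B$ with compact fibers of constant volume.

For $\widetilde{\mathrm{SL}_2}\times_\alpha S^3$, use $\Delta$ alone, since the fibers over $\mathbb H^2$ are compact. For $\mathrm{Heis}_3\times_{\mathbb R}S^3$, use $(2\mathbb Z)^3\subset\mathrm{Heis}_3$. Its center acts trivially on $M$, and the quotient $\mathbb Z^2$ acts freely and cocompactly on $\mathbb E^2$. ∎

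## 7 Maximality and distinctness

**Lemma 7.1 (Split elements normalize).** *Let $G\subset G'$ be geometries on $M$, with $G$ a model. Then $G'$ is a model, and every split element of $\mathfrak g'$ normalizes $\mathfrak g$.*

*Proof.* The group $G$ acts properly, so it is closed in $G'$, and $G'/G=K'/K$ is compact. A lattice of $G$ has a finite-volume quotient for a $G'$-invariant metric, so it is a lattice of $G'$. Both groups are thus unimodular, and $G'/G$ has a finite invariant measure of full support.

Consider the equivariant map $gG\mapsto\mathrm{Ad}(g)\mathfrak g$ from $G'/G$ to the projective space of $\Lambda^{\dim\mathfrak g}\mathfrak g'$. Let $x\in\mathfrak g'$ be split. By the Jordan form, every orbit of $\exp(tx)$ in that projective space converges as $t\to+\infty$. So every recurrent point there is fixed.

By Poincaré recurrence, almost every point of $G'/G$ therefore maps to a fixed point. By continuity all do, including the point that maps to $\mathfrak g$. ∎

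**Proposition 7.2 (Maximality).** *Every entry of Theorem 1.2 is maximal.*

*Proof.* Suppose an entry $G$ is not maximal. The group of a geometry on $M$ has dimension at most 15, so $G$ lies in a maximal $G'$ with $\dim G<\dim G'$. By Lemma 7.1, $G'$ is a model, hence also an entry. We mark its data with primes.

**Step 1: $\mathfrak s_n$ and $\mathfrak s_n'$ are conjugate in $G'$.** Let $\pi:\mathfrak g'\to\mathfrak s_n'$ be the projection. By (F3), $\mathfrak s_n'$ is generated by split elements, so it normalizes $\mathfrak g$. Thus $\pi(\mathfrak g)$ is an ideal. Since $\mathfrak g'=\mathfrak g+\mathfrak k'$, the quotient by this ideal is an image of the compact algebra $\mathfrak k'$, and so is zero.

Both $\ker\pi$ and the ideal $(\mathfrak s_c\oplus\mathfrak c)\ltimes\mathfrak f$ of $\mathfrak g$ have compact Levi factors. So $\pi$ maps $\mathfrak s_n$ isomorphically onto $\mathfrak s_n'$, and (F1) gives the conjugacy.

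**Step 2: The bases are isomorphic.** Call an entry *exceptional* if it has Hopf type or is $T^1\mathbb H^3$. For any other entry, $B$ is symmetric and $M$ is homotopy equivalent to $B$. The noncompact factor of $B$ is determined by $\mathfrak s_n$. The compact factor is one of
$$\text{a point},\quad S^2,\quad S^3,\quad S^4,\quad\mathbb{CP}^2,\quad S^2\times S^2,\quad S^5,\quad\mathrm{SU}(3)/\mathrm{SO}(3),\quad S^3\times S^2 .$$
These are distinguished by $\pi_2$ and by the top degree of nonzero mod 2 homology. Thus $B$ is determined by these two invariants of $M$ together with $\mathfrak s_n$, and all three are shared by $G$ and $G'$.

Each exceptional entry shares the three invariants with exactly one non-exceptional entry:

| Exceptional entry | $\dim G$ | Partner, with a group of dimension 9 |
|---|---|---|
| $\mathrm{Heis}_3\times_{\mathbb R}S^3$ | 7 | $S^3\times\mathbb E^2$ |
| $\widetilde{\mathrm{SL}_2}\times_\alpha S^3$ | 7 | $S^3\times\mathbb H^2$ |
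| $L(a;1)\times_{S^1}L(b;1)$ | 7 | $S^3\times S^2$ |
| $T^1\mathbb H^3$ | 6 | $\mathbb H^3\times S^2$ |

Since $\dim G<\dim G'$, either $B\cong B'$, or $G$ is exceptional and $G'$ is its partner. We exclude the second possibility.

In the last row $\mathfrak s_n$ acts transitively and $\mathfrak s_n'$ does not, contradicting Step 1.

In the other rows, the 2-dimensional factor of the partner would give an integrable $G$-invariant plane field. But $\mathfrak g/\mathfrak k=V_1\oplus V_2\oplus\mathbb R$, where $V_1,V_2$ are inequivalent planes rotated by the 2-torus $K$. They are the only invariant planes. The bracket $[V_i,V_i]$ is spanned by the rotation $J_i$ of a simple factor or by the center of $\mathfrak{heis}_3$. It does not lie in $\mathfrak k+V_i$, since $\phi(J_i)\ne0$ and $\mathfrak k\cap\mathfrak f=0$. So neither plane field is integrable.

**Step 3: The fibers coincide.** We now have $\mathfrak s\cong\mathfrak s'$ and $\dim\mathfrak f=\dim\mathfrak f'$, so $\dim\mathfrak c<\dim\mathfrak c'$. If $\dim B\ge3$, both $\mathfrak c$ and $\mathfrak c'$ are $\mathfrak{so}(5-\dim B)$. Hence $B$ is a point, $S^2$ or $\mathbb H^2$.

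The algebra $\mathfrak g$ maps onto $\mathfrak s'$: by Step 1 for $\mathbb H^2$, and by transitivity for $S^2$. So its solvable ideal $\mathfrak f$ lies in $\mathfrak c'\ltimes\mathfrak f'$. Write $x\in\mathfrak f$ as $c+f$ accordingly.

By Lemma 7.1, $[x,\mathfrak f']\subset\mathfrak g\cap\mathfrak f'$, and $\mathrm{ad}\,x$ is split on $\mathfrak g$. Hence $\mathrm{ad}\,x$ is split on $\mathfrak f'$, and Lemma 4.3 gives $c=0$. Thus $\mathfrak f\subset\mathfrak f'$, and they are equal.

**Step 4: Conclusion.** If $B$ is a point or $S^2$, then $\mathfrak f$ determines $\mathfrak c$, by (F2) or by the unbracketed entries of Table 6.3. This contradicts $\dim\mathfrak c<\dim\mathfrak c'$.

If $B=\mathbb H^2$, the conjugacy in Step 1 identifies $\rho$ with $\rho'$. By Table 6.3, the only remaining possibility is that $G$ is $\widetilde{\mathrm{SL}_2}\times\mathbb E^2$ and $G'$ is $\mathbb E^3\times\mathbb H^2$. But the orbits of $\mathfrak s_n$ and $\mathfrak s_n'$ then have dimensions 3 and 2, contradicting Step 1. ∎

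*Proof of Theorem 1.2.* Propositions 4.1, 5.1, 5.3 and 6.2 show that every maximal model geometry is listed. Propositions 5.1, 5.3, 6.4 and 7.2 show that every entry is a maximal model geometry. It remains to tell the entries apart.

By Lemma 4.3, $\mathfrak f$ is the set of split elements of the radical, so it is an invariant. In $\mathfrak g/\mathfrak f$, the algebra $\mathfrak c$ is the largest ideal inside the image of $\mathfrak k$. So $(\mathfrak s,\mathfrak h)$ is an invariant, and $\rho$ is one by (F1).

If $\mathfrak s=0$, the nilpotent entries were separated in Proposition 5.1. The others are separated by their nilradicals, by the Jordan form of $D$ up to scale when the nilradical is $\mathbb R^4$, and by their centers when it is $\mathfrak{heis}_3\oplus\mathbb R$.

If $\mathfrak s\ne0$ and $\rho=0$, then $\mathfrak s$ is the sum of the simple ideals of $\mathfrak g$. So $\mathfrak k$ determines $\phi$ up to automorphisms of $(\mathfrak s,\mathfrak h)$ and $\mathfrak f$, which is the equivalence used in Proposition 6.2.

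If $\rho\ne0$, the condition $\mathfrak k\subset[\mathfrak g,\mathfrak g]$ separates $\mathbb F^4\times\mathbb E$ from $\mathbb R^2\rtimes\widetilde{\mathrm{SL}_2}$. Proposition 2.1 separates the three geometries $\mathbb F^5_a$. ∎

## 8 Related work

**The classification.** Apart from the two changes, the list and its descriptions are due to Geng, whose proof is the only earlier one we know. The construction of a lattice in $A_{5,33}^{-1,-1}$ from units also appears there, as does the use of Galois theory to exclude $\mathrm{diag}(1,1,1,-3)$. A remark in [Gen16c, §3] mentions the Levi decomposition as a possible source of fiberings. The uncorrected list is repeated in later work such as [NZ20].

**Solvable groups.** Subtracting elliptic parts of derivations is the device behind the nilshadow of Auslander and Green [AG66] and the modifications of Gordon and Wilson [GW88]. Jablonski [Jab19] enlarges the isometry group of a unimodular solvmanifold until it contains a transitive split solvable group. Step 2 of Proposition 4.1 adapts that idea to an arbitrary maximal geometry. The solvable case of Proposition 7.2 also follows from [GW88, Thm. 4.3].

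Lattices in 5-dimensional solvable groups were studied by Bock [Boc09]. His Theorem 7.2.3 already shows that the group $A_{5,9}^{-1,-1}$ has no lattice. Proposition 5.3 extends this to its semidirect product with $\mathrm{SO}(2)$, as Definition 1.1 requires. The names $A_{5,j}$ come from [PSWZ76].

**Other borrowed arguments.** The recurrence argument in Lemma 7.1 comes from the dynamical proofs of Borel's density theorem by Furstenberg [Fur76] and Dani [Dan80]. The use of the 3-form and its Hodge dual in Proposition 6.1 is familiar from naturally reductive spaces [AFF15].

## References

[AFF15] I. Agricola, A. C. Ferreira, T. Friedrich, *The classification of naturally reductive homogeneous spaces in dimensions $n\le6$*, Differential Geom. Appl. 39 (2015), 59–92.

[AG66] L. Auslander, L. W. Green, *G-induced flows*, Amer. J. Math. 88 (1966), 43–60.

[Boc09] C. Bock, *On low-dimensional solvmanifolds*, arXiv:0903.2926.

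[Dan80] S. G. Dani, *A simple proof of Borel's density theorem*, Math. Z. 174 (1980), 81–94.

[Dix58] J. Dixmier, *Sur les représentations unitaires des groupes de Lie nilpotents III*, Canad. J. Math. 10 (1958), 321–348.

[Fil83] R. Filipkiewicz, *Four dimensional geometries*, Ph.D. thesis, University of Warwick, 1983.

[Fur76] H. Furstenberg, *A note on Borel's density theorem*, Proc. Amer. Math. Soc. 55 (1976), 209–212.

[Gen16a] A. Geng, *5-dimensional geometries I: the general classification*, arXiv:1605.07545.

[Gen16b] A. Geng, *5-dimensional geometries II: the non-fibered geometries*, arXiv:1605.07534.

[Gen16c] A. Geng, *5-dimensional geometries III: the fibered geometries*, arXiv:1605.07546.

[GW88] C. S. Gordon, E. N. Wilson, *Isometry groups of Riemannian solvmanifolds*, Trans. Amer. Math. Soc. 307 (1988), 245–269.

[Hel78] S. Helgason, *Differential geometry, Lie groups, and symmetric spaces*, Academic Press, 1978.

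[Hoc65] G. Hochschild, *The structure of Lie groups*, Holden-Day, 1965.

[Jab19] M. Jablonski, *Maximal symmetry and unimodular solvmanifolds*, Pacific J. Math. 298 (2019); arXiv:1803.06988.

[Mos56] G. D. Mostow, *Fully reducible subgroups of algebraic groups*, Amer. J. Math. 78 (1956), 200–221.

[NZ20] C. Neofytidis, W. Zhang, *Geometric structures, the Gromov order, Kodaira dimensions and simplicial volume*, arXiv:2008.00592.

[PSWZ76] J. Patera, R. T. Sharp, P. Winternitz, H. Zassenhaus, *Invariants of real low dimension Lie algebras*, J. Math. Phys. 17 (1976), 986–994.

[Rag72] M. S. Raghunathan, *Discrete subgroups of Lie groups*, Springer, 1972.

[Thu97] W. P. Thurston, *Three-dimensional geometry and topology*, vol. 1, Princeton University Press, 1997.

[Var84] V. S. Varadarajan, *Lie groups, Lie algebras, and their representations*, Springer, 1984.

[Wal86] C. T. C. Wall, *Geometric structures on compact complex analytic surfaces*, Topology 25 (1986), 119–153.
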